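\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\DeclareMathOperator{\Mod}{Mod}

\title[$n$-Harmonic mappings between annuli: a short proof]
{$n$-Harmonic Mappings Between Annuli:\\
A Short Proof of Minimality and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwaniec and Onninen proved that, up to an upper Nitsche bound which is void
for $n=2,3$, the $n$-harmonic energy of deformations between two spherical
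annuli in $\R^n$ is minimized by a radial map, uniquely modulo conformal
automorphisms. We give a short, self-contained proof of the whole theorem,
including the non-injective minimizers and the borderline cases. It rests on
one integral identity and one tangent-line inequality. Uniqueness comes from
the degree of the map on concentric spheres, and needs no regularity theory,
curvature computation or structure theorem for limits of homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Basic notation}
Throughout, $n\geqslant2$ and $m=n-1$. The unit sphere $\Sp\subset\R^n$ has
area $\omega_{n-1}$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. We fix two
annuli with positive, finite radii,
\[
\A=\{x\in\R^n: r<|x|<R\},\qquad \A^*=\{y\in\R^n: r_*<|y|<R_*\},
\]
and put $T=\log(R/r)$ and $T_*=\log(R_*/r_*)$. Their moduli are
$\Mod\A=\omega_{n-1}T$ and $\Mod\A^*=\omega_{n-1}T_*$.

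\subsection{Conformal energy}
A map is \emph{permissible} if it is a weak $\W^{1,n}$-limit of Sobolev
homeomorphisms of $\A$ onto $\A^*$. No boundary values are prescribed. The
problem is to minimize
\[
\E_h=\int_\A\|Dh(x)\|^n\,dx
\]
over such maps. Both the energy and the class are invariant under the
conformal automorphisms of $\A$, namely $x\mapsto Qx$ and
$x\mapsto rR\,Qx/|x|^2$ with $Q\in O(n)$.

\subsection{The Nitsche bounds}
For $\alpha\geqslant0$ let $U_\alpha$ be the solution of
\begin{equation}\label{ode}
\ddot U=\frac{(1-\dot U^2)(\dot U^2+m)}{1+\dot U^2},
\qquad U(0)=0,\quad \dot U(0)=\alpha .
\end{equation}
Define
\[
\psi(p)=(p^2+m)^{\frac{n-2}2}(p^2-1),\qquad
\alpha_n=\sup\{p\geqslant1:\psi(p)\leqslant p^n\}.
\]
We shall see that $\alpha_2=\alpha_3=\infty$, while for $n\geqslant4$ the
number $\alpha_n>1$ is the only positive root of $\psi(p)=p^n$. With the
convention $U_\infty=\infty$, the lower and upper \emph{Nitsche bounds} are
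\begin{equation}\label{bounds}
U_0(T)\leqslant T_*\leqslant U_{\alpha_n}(T).
\end{equation}
These are the bounds
$\mathcal N_\dag(\Mod\A)\leqslant\Mod\A^*\leqslant\mathcal N^\dag(\Mod\A)$
of \cite{IO}; see Section~\ref{sec:radial}. For $n=2$ one has
$e^{U_\alpha(t)}=\cosh t+\alpha\sinh t$, and \eqref{bounds} becomes Nitsche's
condition $R_*/r_*\geqslant\frac12(R/r+r/R)$ from \cite{Ni}.

If $T_*\geqslant U_0(T)$, let $U=U_\alpha$, where $\alpha$ is determined by
$U_\alpha(T)=T_*$. If $T_*<U_0(T)$, determine $t_0\in(0,T)$ by
$U_0(T-t_0)=T_*$, and let $U(t)=0$ for $t\leqslant t_0$ and
$U(t)=U_0(t-t_0)$ for $t\geqslant t_0$. In both cases set
\begin{equation}\label{hcirc}
h^\circ(x)=r_*\,e^{U(\log(|x|/r))}\,\frac{x}{|x|}.
\end{equation}
In the second case $h^\circ$ hammers the ring $r<|x|\leqslant re^{t_0}$ onto
the inner sphere of $\A^*$.

\subsection{Minimal deformations}
The main result of Iwaniec and Onninen
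\cite[Theorems 1.8--1.10, 1.12, 1.13 and 13.1]{IO} can be stated as follows.
Its planar case was first proved by Astala, Iwaniec and Martin \cite{AIM}.

\begin{theorem}\label{main}
Assume $T_*\leqslant U_{\alpha_n}(T)$, which is no restriction for $n=2,3$.
Then $h^\circ$ is permissible, and
\[
\E_h\geqslant\E_{h^\circ}\qquad\text{for every permissible }h .
\]
Equality holds if and only if $h$ is the composition of $h^\circ$ with a
conformal automorphism of $\A$. Moreover:
\begin{enumerate}
\item[(a)] If $T_*\geqslant U_0(T)$, then $h^\circ$ is an $n$-harmonic
diffeomorphism of $\A$ onto $\A^*$.
\item[(b)] If $T_*<U_0(T)$, then $\E_{h^\circ}$ is the infimum of the energy
among homeomorphisms of $\A$ onto $\A^*$, and no homeomorphism attains it.
\end{enumerate}
\end{theorem}

For $n\geqslant4$ some upper bound is needed \cite[Theorem 1.11]{IO}. We prove
this as well.

\begin{theorem}\label{break}
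Let $n\geqslant4$. There are pairs of annuli for which
$\dot U>\sqrt{(n-1)/(n-3)}$ on $[0,T]$. For each such pair, some
diffeomorphism of $\A$ onto $\A^*$ has smaller energy than every permissible
radial stretching $H(|x|)\,x/|x|$.
\end{theorem}

\subsection{The energy function $\F_h$}
The same argument applies to $\F_h=\int_\A\|Dh\|^n|h|^{-n}\,dx$. It gives
\cite[Theorems 1.14 and 1.15]{IO}, with the endpoint $\alpha=\alpha_n$ added.

\begin{theorem}\label{weighted}
If $\alpha=T_*/T\leqslant\alpha_n$, then
$\F_h\geqslant(\alpha^2+m)^{n/2}\Mod\A$ for every permissible $h$. Equality
holds exactly for $r_*r^{-\alpha}|x|^{\alpha-1}x$ and its compositions with
conformal automorphisms of $\A$.
\end{theorem}

\subsection{Free Lagrangians}
The strategy for the lower bound is that of \cite{IO}: estimate the integrand
by \emph{free Lagrangians}, expressions whose integrals are the same for all
competitors. The identities \eqref{free} and the inequality \eqref{alg} below
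are due to Iwaniec and Onninen \cite[Lemmas 7.1--7.3, 9.1 and 9.2]{IO}, and so
is the competitor used for Theorem~\ref{break}. All are proved here. The three
identities come from one application of Stokes' theorem, valid directly for
weak limits. The two algebraic lemmas become the tangent-line inequality for
one function, whose convexity is read from formula \eqref{convex}. The
planar, contracting, expanding and hammering cases are then a single estimate.

The closest later work is by Kalaj \cite{Ka}, who extended the result within
the Nitsche bounds to radial weights. He shortened the study of radial
solutions by using a quadrature. He quotes the integral and algebraic
inequalities from \cite{IO}, and refers to its method for uniqueness. We do
not integrate the radial equation at all, and only compare its solutions, as
Koski and Onninen \cite{KO} do in the plane.

\subsection{Uniqueness}
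The main simplification is here. In \cite[Chapter 13]{IO} a minimizer is shown
to solve a system $D^*h\,Dh=\mathbf G(x,|h|)$. It is made smooth by the
Calabi--Hartman theorem \cite{CH}, and the system is differentiated, using
Christoffel symbols, to obtain uniqueness for a Cauchy problem at a point. One
must then find a point where the minimizer and $h^\circ$ have the same
modulus, and continue from it. This uses the covering and monotonicity
properties of weak limits of homeomorphisms from \cite{IO2}.

We use none of these steps. Equality in the lower bound forces the mean
tangential stretch of a minimizer, in cylindrical coordinates, to be at most
$1$. But $h/|h|$ has degree one on concentric spheres, so it has no stretch to
spare. This makes $|h|$ radial and $h/|h|$ a rotation. Equality cases have
been used to separate variables in other problems on annuli, for instance in
\cite[Chapter 15]{IO} and \cite{CK}. Our last step is the spherical case of the
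classical fact that a $1$-Lipschitz map of a compact metric space onto itself
is an isometry \cite{FH}; we include its proof.

Beyond calculus and elementary facts on ordinary differential equations, we
use only the degree of a map of the sphere and the standard trace, density and
embedding theorems for Sobolev spaces.

\section{Radial $n$-harmonics}\label{sec:radial}

The substitution $x=re^t\theta$ identifies $\A$ conformally with the cylinder
$\C=(0,T)\times\Sp$. It preserves the energy and the $n$-harmonic system
$\operatorname{div}(\|Dh\|^{n-2}Dh)=0$. Let $h=r_*e^{U(t)}\theta$ and
$p=\dot U$. Since $\Delta_\Sp\theta=-m\theta$, the system reads
\[
\frac{d}{dt}\Big[e^{mU}(p^2+m)^{\frac{n-2}2}p\Big]
=m\,e^{mU}(p^2+m)^{\frac{n-2}2}.
\]
After differentiation this is $(1+p^2)\dot p=(1-p^2)(p^2+m)$, which is
\eqref{ode}.

This is a scalar autonomous equation for $p$, and for $p\geqslant0$ the sign
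of $\dot p$ is that of $1-p$. Hence $p=\dot U_\alpha$ exists for all
$t\geqslant0$, stays between $\alpha$ and $1$, and is positive for $t>0$. It
is continuous and strictly increasing in $\alpha$. Also
$\dot p\geqslant-mp^2$, so $p\geqslant\alpha/(1+m\alpha t)$ and
$U_\alpha(T)\geqslant\frac1m\log(1+m\alpha T)$. Therefore
\[
\alpha\mapsto U_\alpha(T)\quad\text{is an increasing bijection of }
[0,\infty)\text{ onto }[U_0(T),\infty).
\]
So the function $U$ in \eqref{hcirc} is well defined.

The quantity $p$ is the elasticity of \cite{IO}. The Nitsche functions are
defined there by the radial $n$-harmonics with elasticity $0$ and $\alpha_n$
on the inner sphere. Thus
$\mathcal N_\dag(\omega_{n-1}T)=\omega_{n-1}U_0(T)$ and
$\mathcal N^\dag(\omega_{n-1}T)=\omega_{n-1}U_{\alpha_n}(T)$.

Finally, $\psi'(p)=np(p^2+1)(p^2+m)^{\frac{n-4}2}$. So \eqref{ode} gives
$\psi'(p)\dot p=-np\,\psi(p)$, that is, $e^{nU}\psi(\dot U)$ is constant. We
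record what will be used.

\begin{definition}
Let $w$ be positive and continuous on $[0,T_*]$. A \emph{$w$-profile} is a
$\mathscr C^1$ function $U:[0,T]\to[0,T_*]$ with $U(0)=0$, $U(T)=T_*$ and
\begin{equation}\label{profile}
\dot U=\eta(U),\qquad w(s)\,\psi(\eta(s))\equiv c ,
\end{equation}
where $c$ is a constant and $\eta$ is continuous on $[0,T_*]$ and positive on
$(0,T_*]$.
\end{definition}

Note that $\eta-1$ has everywhere the sign of $c$. The function $U$ in
\eqref{hcirc} is a profile for $w(s)=e^{ns}$, with
$\eta=\dot U_\alpha\circ U_\alpha^{-1}$. In the hammering case we take
$\alpha=0$; then $\eta(0)=0$, so \eqref{profile} holds on $[0,t_0]$ too. Since
$\eta\leqslant\max(\alpha,1)$, the hypothesis of Theorem~\ref{main} gives
$\eta\leqslant\alpha_n$.

\section{Free Lagrangians}

\subsection{Mappings of cylinders}
Let $\sigma$ be the volume form of $\Sp$ normalized to have mass $1$. Functions
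on $\C$ are integrated against $dt\wedge\sigma$, which has mass $T$. Write
\[
h(re^t\theta)=r_*e^{u}\,v,\qquad g=(u,v):\C\to[0,T_*]\times\Sp,
\qquad E_w[g]=\int_\C w(u)\,\|Dg\|^n .
\]
Then $\E_h=\omega_{n-1}r_*^nE_w[g]$ for $w(s)=e^{ns}$, and
$\F_h=\omega_{n-1}E_w[g]$ for $w\equiv1$.

If $g\in\W^{1,n}$, then $v(t,\cdot)\in\W^{1,n}(\Sp,\Sp)$ for almost every $t$.
Since $n>\dim\Sp$, such a map is continuous, and it is a limit of smooth maps
$\Sp\to\Sp$ both uniformly and in norm. So its degree is
$\int_\Sp v(t,\cdot)^*\sigma$. We call $g\in\W^{1,n}$ \emph{admissible} if $u$
has trace $0$ at $t=0$ and trace $T_*$ at $t=T$, and $v(t,\cdot)$ has degree
$1$ for almost every $t$. Injectivity is not required.

\begin{lemma}\label{adm}
Every permissible map becomes admissible after composition with a conformal
automorphism of $\A$.
\end{lemma}

\begin{proof}
First let $g$ be a homeomorphism of $\C$ onto $(0,T_*)\times\Sp$. For small
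$\epsilon>0$ the set $\{\epsilon\leqslant u\leqslant T_*-\epsilon\}$ is
compact, so it misses a connected collar of each end of $\C$. Hence at each
end $u$ tends uniformly to $0$ or to $T_*$. The two limits differ, because $u$
takes all values in $(0,T_*)$. The map $v(t,\cdot)$ is a homotopy equivalence,
so its degree is $\pm1$, independently of $t$. We normalize by
$t\mapsto T-t$ and by a reflection of $\Sp$, as needed.

Now let $g$ be a weak limit of homeomorphisms $g_k=(u_k,v_k)$. After passing
to a subsequence, one automorphism normalizes all of them. Traces pass to weak
limits. By Rellich's theorem we may assume that $v_k(t,\cdot)\to v(t,\cdot)$
in $\mathscr L^n(\Sp)$ for almost every $t$. By Fatou's lemma, for almost
every $t$ some subsequence of $v_k(t,\cdot)$ is bounded in $\W^{1,n}(\Sp)$.
This space embeds compactly into the continuous maps, so the subsequence
converges uniformly to $v(t,\cdot)$. Hence $v(t,\cdot)$ has degree $1$.
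\end{proof}

\subsection{One identity}
\begin{lemma}\label{flux}
Let $g=(u,v)$ be admissible, and let $\varphi\in\W^{1,n}(\C)$ have constant
traces $\varphi_0$ at $t=0$ and $\varphi_T$ at $t=T$. Then
\[
\int_\C d\varphi\wedge v^*\sigma=\varphi_T-\varphi_0 .
\]
\end{lemma}

\begin{proof}
For $\varphi=t$ this is the degree condition. Subtracting an affine function
of $t$, we may assume that $\varphi$ has zero trace. Since
$v^*\sigma\in\mathscr L^{n/m}$, we may assume by density that
$\varphi\in\mathscr C_c^\infty(\C)$. Extend $\sigma$ to $\R^n$ as
$\omega_{n-1}^{-1}\sum_i(-1)^{i-1}y_i\,dy_1\wedge\dots\wedge
\widehat{dy_i}\wedge\dots\wedge dy_n$. For smooth $V:\C\to\R^n$, Stokes'
theorem gives
\[
\int_\C d\varphi\wedge V^*\sigma
=-\frac n{\omega_{n-1}}\int_\C\varphi\;dV^1\wedge\dots\wedge dV^n .
\]
By H\"older's inequality both sides are continuous in $V\in\W^{1,n}$, so the
formula holds for $V=v$. The right side then vanishes, because $|v|=1$ forces
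$\operatorname{rank}Dv<n$ almost everywhere.
\end{proof}

Let $D_\theta$ denote differentiation along $\Sp$, and put $J=\det Dg$ and
$j=\det D_\theta v$. Thus $du\wedge v^*\sigma=J\,dt\wedge\sigma$ and
$dt\wedge v^*\sigma=j\,dt\wedge\sigma$. Let $\phi$ be continuous on
$[0,T_*]$. Apply the lemma to $\varphi=t$ and to $\varphi=\int_0^u\phi$, the
latter also with $\theta$ in place of $v$. This gives
\begin{equation}\label{free}
\int_\C j=T,\qquad
\int_\C\phi(u)\,J=\int_\C\phi(u)\,u_t=\int_0^{T_*}\phi(s)\,ds .
\end{equation}

Define the normal and tangential stretches $X,Y\geqslant0$ by
\[
X^2=u_t^2+|v_t|^2,\qquad mY^2=|D_\theta u|^2+\|D_\theta v\|^2 .
\]
Then $\|Dg\|^2=X^2+mY^2$. Hadamard's inequality and the arithmetic--geometric
mean inequality give
\begin{equation}\label{had}
u_t\leqslant X,\qquad
j\leqslant\Big(\frac{\|D_\theta v\|^2}{m}\Big)^{m/2}\leqslant Y^m,\qquad
J\leqslant XY^m .
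\end{equation}

\section{The lower bound}\label{sec:lower}

\subsection{A tangent line}
Put $f(s)=(s^2+m)^{n/2}$, so that $sf'-f=m\psi$. We have
\begin{equation}\label{convex}
f(s)-s^n=\frac n2\int_0^m(s^2+\lambda)^{\frac{n-2}2}\,d\lambda
\qquad(s\geqslant0).
\end{equation}
The integrand is constant in $s$ for $n=2$ and strictly convex for
$n\geqslant3$. Hence $f(s)-as^n$ is strictly convex on $[0,\infty)$ if $a<1$,
and also if $a=1$ and $n\geqslant3$.

This also describes $\alpha_n$. For $n=2$ we have $\psi(s)=s^2-1<s^2$. For
$n=3$ and $s\geqslant1$ we have $\psi(s)^2=s^6-3s^2+2<s^6$. So
$\alpha_2=\alpha_3=\infty$. For $n\geqslant4$ the function $m(\psi-s^n)$ has
derivative $s\,(f-s^n)''$, so it is strictly increasing. It is negative at
$s=1$, and positive for large $s$ because
$\psi(s)/s^n=1+\frac{n(n-3)}2s^{-2}+O(s^{-4})$. Its only zero is $\alpha_n$.
In every dimension, then, $\psi(p)<p^n$ for $0\leqslant p<\alpha_n$.

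\begin{lemma}\label{tangent}
Let $p\in[0,\alpha_n]$ be finite, and put
$\beta(p)=n(p^2+m)^{\frac{n-2}2}\min(p,1/p)$, with $\beta(0)=0$. For all
$X,Y\geqslant0$,
\begin{equation}\label{alg}
(X^2+mY^2)^{n/2}\geqslant\beta(p)XY^m+
\begin{cases}
m|\psi(p)|\,Y^n, & p\leqslant1,\\
\psi(p)\,(X/p)^n, & p>1 .
\end{cases}
\end{equation}
Equality holds if and only if $X=pY$, or $Y=0$ and $p=\alpha_n$.
\end{lemma}

\begin{proof}
Let $a=0$ if $p\leqslant1$, and $a=\psi(p)/p^n$ if $p>1$. Then $a\leqslant1$,
with equality only for $p=\alpha_n$, which requires $n\geqslant4$. So
$f(s)-as^n$ is strictly convex. Its slope at $p$ is $f'(p)-nap^m=\beta(p)$,
and comparison with the tangent line there gives
\[
f(s)-as^n\geqslant\beta(p)\,s+m\big(ap^n-\psi(p)\big),
\]
with equality exactly at $s=p$. The last term is $m|\psi(p)|$ for
$p\leqslant1$ and $0$ for $p>1$. If $Y>0$, put $s=X/Y$ and multiply by $Y^n$.
If $Y=0$, then \eqref{alg} reads $X^n\geqslant aX^n$.
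\end{proof}

\subsection{The energy estimate}
\begin{proposition}\label{key}
Let $U$ be a $w$-profile with $\eta\leqslant\alpha_n$, and let
$g^\circ(t,\theta)=(U(t),\theta)$. Then $E_w[g]\geqslant E_w[g^\circ]$ for
every admissible $g$. Equality holds only if $g(t,\theta)=(U(t),Q\theta)$ with
$Q\in O(n)$.
\end{proposition}

\begin{proof}[Proof of the inequality]
Put $B(s)=w(s)\beta(\eta(s))\geqslant0$ and
\[
(Z,\kappa)=
\begin{cases}
\big(Y,\ m|c|\big), & c\leqslant0,\\
\big(X/\eta(u),\ c\big), & c>0 .
\end{cases}
\]
Apply Lemma~\ref{tangent} with $p=\eta(u)$, multiply by $w(u)$, and use
\eqref{profile} and \eqref{had}. Almost everywhere,
\begin{equation}\label{point}
w(u)\|Dg\|^n\;\geqslant\;B(u)XY^m+\kappa Z^n\;\geqslant\;B(u)J+\kappa Z^n .
\end{equation}
By \eqref{had} and \eqref{free},
\begin{align*}
\int_\C Z^m&\geqslant\int_\C j=T &&\text{if }c\leqslant0,\\
\int_\C Z&\geqslant\int_\C\frac{u_t}{\eta(u)}
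=\int_0^{T_*}\frac{ds}{\eta(s)}=T &&\text{if }c>0 .
\end{align*}
The last equality is the substitution $s=U(t)$. In both cases Jensen's
inequality yields
\begin{equation}\label{jensen}
\int_\C Z^n\geqslant T,\qquad
\text{with equality only if $Z=1$ almost everywhere.}
\end{equation}
Integrating \eqref{point} and using \eqref{free}, we obtain
\[
E_w[g]\geqslant\int_0^{T_*}B(s)\,ds+\kappa T .
\]
For $g^\circ$ we have $X=J=\eta(u)$ and $Y=Z=1$, so every step is an equality.
Hence the right side is $E_w[g^\circ]$.
\end{proof}

\section{The Uniqueness}

\subsection{The equality case of Proposition~\ref{key}}
Suppose that $E_w[g]=E_w[g^\circ]$. Then both inequalities in \eqref{point}
are equalities almost everywhere. Pointwise statements about derivatives below
are meant almost everywhere.

\smallskip
\emph{Step 1: $X=\eta(u)$ and $Y\leqslant1$.}
If $\kappa>0$, equality must hold in \eqref{jensen}. If $\kappa=0$, then
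$\eta\equiv1$, $T_*=T$ and $B>0$. Equality in \eqref{point} then gives $X=Y$
and $J=Y^n$, so $\int_\C Z^n=\int_\C J=T$ again. Thus $Z=1$ in all cases. Now
use the equality statement of Lemma~\ref{tangent}. If $c\leqslant0$, then
$Y=1$ and hence $X=\eta(u)$. If $c>0$, then $X=\eta(u)$ and hence
$Y\in\{0,1\}$.

\smallskip
\emph{Step 2: the variables separate.}
We have $j\leqslant Y^m\leqslant1$, while the mean of $j$ is $1$ by
\eqref{free}. Hence $j=Y=1$. Equality in the middle chain of \eqref{had} means
that
\[
D_\theta u=0\qquad\text{and}\qquad D_\theta v\text{ is a linear isometry.}
\]
In particular $J=u_t\,j=u_t$. Where $\eta(u)>0$ we have $B(u)>0$, so the
second equality in \eqref{point} gives $u_t=J=X$. Where $\eta(u)=0$ we have
$X=0$, and again $u_t=X$. Since $X^2=u_t^2+|v_t|^2$, it follows that $v_t=0$.
Therefore
\[
u=u(t),\qquad \dot u=\eta(u),\qquad v=v(\theta).
\]

\emph{Step 3: $u=U$.}
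Both functions are nondecreasing solutions of $\dot y=\eta(y)$ with $y(0)=0$
and $y(T)=T_*$. On the interval where both are positive, each is determined by
$\int_{y(t)}^{T_*}ds/\eta(s)=T-t$, so they agree. By continuity both vanish at
the left end of that interval, and by monotonicity they vanish before it.

\smallskip
\emph{Step 4: $v$ is orthogonal.}
The Sobolev map $v:\Sp\to\Sp$ has an isometric differential almost everywhere,
so it is $1$-Lipschitz for the arc distance. Equivalently,
\begin{equation}\label{lip}
\langle v(\theta),v(\theta')\rangle\geqslant\langle\theta,\theta'\rangle
\qquad\text{for all }\theta,\theta'\in\Sp .
\end{equation}
It is onto, because its degree is $1$. Given $\theta$, choose $\theta'$ with
$v(\theta')=-v(\theta)$. Then \eqref{lip} forces $\theta'=-\theta$, so $v$ is
odd. Replacing $\theta'$ by $-\theta'$ in \eqref{lip} now reverses the
inequality. Thus $v$ preserves inner products, and so it is the restriction of
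some $Q\in O(n)$. \qed

\subsection{Proof of Theorem~\ref{main}}
By Section~\ref{sec:radial}, $U$ is a profile for $w(s)=e^{ns}$ with
$\eta\leqslant\alpha_n$. Lemma~\ref{adm} and Proposition~\ref{key} give the
inequality and its equality cases, since $Qh^\circ(x)=h^\circ(Qx)$. Part (a)
holds because $U_\alpha$ solves \eqref{ode} and $\dot U_\alpha>0$ on $(0,T]$.

For $0<\epsilon<1$, replace $U$ in \eqref{hcirc} by
$(1-\epsilon)U(t)+\epsilon T_*t/T$. This gives diffeomorphisms of $\A$ onto
$\A^*$ which converge to $h^\circ$ in $\mathscr C^1(\overline\A)$ as
$\epsilon\to0$. So $h^\circ$ is permissible, and $\E_{h^\circ}$ is the infimum
among homeomorphisms. In case (b) the map $h^\circ$ is not injective, so by
uniqueness no homeomorphism attains the infimum. \qed

\subsection{Proof of Theorem~\ref{weighted}}
The function $U(t)=\alpha t$ is a profile for $w\equiv1$, with
$\eta\equiv\alpha$ and $E_w[g^\circ]=f(\alpha)\,T$. Apply Lemma~\ref{adm} and
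Proposition~\ref{key}. \qed

\section{Above the upper Nitsche bound, $n\geqslant4$}

\begin{proof}[Proof of Theorem~\ref{break}]
To obtain a pair as in the statement, fix $\alpha>\sqrt{m/(m-2)}$, take $T$
small, and let $T_*=U_\alpha(T)$. Now consider any such pair, and let
$w(s)=e^{ns}$.

By Lemma~\ref{adm}, a permissible radial stretching can be normalized to
$g=(u(t),Q\theta)$ with $u(0)=0$ and $u(T)=T_*$. Since $f$ is convex on $\R$,
we have $f(\dot u)\geqslant f'(\eta(u))\,\dot u-m\psi(\eta(u))$. Hence, by
\eqref{profile},
\[
E_w[g]=\int_0^Tw(u)f(\dot u)\,dt\geqslant
\int_0^{T_*}w(s)f'(\eta(s))\,ds-mcT,
\]
with equality for $u=U$. So $g^\circ$ has the least energy among these maps.

Following \cite[Chapter 14]{IO}, let $v:\Sp\to\Sp$ be the dilation by a factor
$\lambda\neq1$ in stereographic coordinates. Its Jacobian $j$ is nonconstant,
has mean $1$, and tends uniformly to $1$ as $\lambda\to1$. Since $v$ is
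conformal, the diffeomorphism $g=(U(t),v(\theta))$ satisfies
\[
\|Dg\|^n=G_{\dot U}(j),\qquad\text{where}\quad
G_p(z)=\big(p^2+mz^{2/m}\big)^{n/2}.
\]
We compute
\[
G_p''(1)=\frac nm\,(p^2+m)^{\frac{n-4}2}\big(m-(m-2)p^2\big),
\]
which is negative for $p$ in the compact range of $\dot U$. So all these
functions $G_p$ are strictly concave on a fixed interval around $1$. For
$\lambda$ close to $1$, Jensen's inequality gives
$\int_\Sp G_{\dot U(t)}(j)\,\sigma<G_{\dot U(t)}(1)=f(\dot U(t))$ for every
$t$. Multiplying by $w(U)$ and integrating in $t$ yields
$E_w[g]<E_w[g^\circ]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM}
K. Astala, T. Iwaniec and G. Martin,
\emph{Deformations of annuli with smallest mean distortion},
Arch. Ration. Mech. Anal. \textbf{195} (2010), 899--921.

\bibitem{CH}
E. Calabi and P. Hartman,
\emph{On the smoothness of isometries},
Duke Math. J. \textbf{37} (1970), 741--750.

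\bibitem{CK}
J. Chen and D. Kalaj,
\emph{Dirichlet-type energy of mappings between two concentric annuli},
arXiv:2009.13617.

\bibitem{FH}
H. Freudenthal and W. Hurewicz,
\emph{Dehnungen, Verk\"urzungen, Isometrien},
Fund. Math. \textbf{26} (1936), 120--122.

\bibitem{IO}
T. Iwaniec and J. Onninen,
\emph{$n$-Harmonic mappings between annuli: the art of integrating free
Lagrangians}, Mem. Amer. Math. Soc. \textbf{218} (2012), no.~1023;
arXiv:1102.0959. Numbering refers to the arXiv version.

\bibitem{IO2}
T. Iwaniec and J. Onninen,
\emph{Deformations of finite conformal energy: boundary behavior and limit
theorems}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5605--5648.

\bibitem{Ka}
D. Kalaj,
\emph{$(n,\rho)$-harmonic mappings and energy minimal deformations between
annuli}, arXiv:1703.06639.

\bibitem{KO}
A. Koski and J. Onninen,
\emph{Radially symmetry of minimizers to the weighted Dirichlet energy},
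arXiv:1904.08213.

\bibitem{Ni}
J. C. C. Nitsche,
\emph{On the modulus of doubly connected regions under harmonic mappings},
Amer. Math. Monthly \textbf{69} (1962), 781--782.

\end{thebibliography}

\end{document}
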